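\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\ip}[1]{\langle #1 \rangle}

\title{A Short Proof of the Gaussian Comparison for Extremal\\
Quadratic Forms of GOE/GUE Eigenvectors}
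\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erd\H{o}s and McKenna proved that the maximum of a quadratic form of rank
$O(N^{1/2-\delta})$ over the eigenvectors of an $N\times N$ GOE or GUE matrix
fluctuates like its maximum over $N$ independent Gaussian vectors. We prove
their theorem in about a page, from an exact chi-squared identity for the
Gram--Schmidt coupling and a summation by parts. The only estimate used is the
chi-squared tail bound. The argument allows rank $o(\sqrt{N/\log N})$ in
general, and for projections it gives a Gumbel limit at rank $N^\alpha$ for
every $0<\alpha<1$.
\end{abstract}

\smallskip
\noindent\emph{Keywords and phrases:} Haar measure, eigenvectors, extreme
values, Gram--Schmidt, chi-squared distribution, summation by parts

{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

\subsection{Overview.}

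The subject of this note is the large-$N$ behavior of
\begin{equation}\label{eqn:variables}
  \max_{i\le N} N\ip{\bu_i,A_N\bu_i}
  \qquad\text{and}\qquad
  \max_{i\le N} N|\ip{\bu_i,A_N\bu_i}|,
\end{equation}
where $A_N$ is a deterministic self-adjoint matrix and $\bu_1,\dots,\bu_N$ are
the unit eigenvectors of a matrix from the Gaussian Orthogonal or Unitary
Ensemble (GOE or GUE). Erd\H{o}s and McKenna \cite[Theorem 2.1]{EM} showed
that, if $A_N$ has bounded norm and rank $O(N^{1/2-\delta})$, then limit laws
for \eqref{eqn:variables} may be computed with independent standard Gaussian
vectors $\by_i$ in place of the $\sqrt N\bu_i$. Their proof couples the two
families by Gram--Schmidt and tracks the error entry by entry. It passes
through five successive approximations of that error, and it extracts the
necessary cancellations from two graphical expansions of high moments.

We keep their coupling but never estimate an individual entry. Let $P_m$ be the
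projection onto the first $m$ coordinates. Under the coupling,
\[
  \frac{\ip{\by_i,P_m\by_i}}{\ip{\bu_i,P_m\bu_i}}
  \quad\text{has exactly the law of }\|\by_1\|^2,
  \qquad\text{for every $m$ and $i$.}
\]
So all these ratios equal $N$ up to a relative error $O(\sqrt{(\log N)/N})$.
Once its nonzero eigenvalues are sorted, $A_N$ is a linear combination of the
$P_m$ with $m\le\rank(A_N)$, and the absolute values of the coefficients sum to
at most $3\|A_N\|$. The theorem then follows from the triangle inequality.

For semidefinite $A_N$ the same computation works well beyond rank $\sqrt N$.
Here is an example, with $\beta=1$ for the GOE and $\beta=2$ for the GUE.

\begin{thm}\label{thm:projection}
Let $A_N$ be an orthogonal projection of rank $k=k_N$, where
$(\log N)^3\ll k\ll N/(\log N)^2$. Then
\[
  \sqrt{\frac{\beta\log N}{k}}
  \Big(\max_{i\le N}N\ip{\bu_i,A_N\bu_i}-k\Big)
  -2\log N+\frac12\log(4\pi\log N)
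\]
converges in distribution to the Gumbel law, whose distribution function is
$\exp(-e^{-x})$.
\end{thm}

The case $k\approx N^\alpha$ with $\alpha<1/2$ is \cite[Theorem 2.9]{EM}.

\subsection{Previous results on extremal statistics of eigenvectors.}

In rank one, \eqref{eqn:variables} reduces to the extreme coordinates of a
uniform point on the sphere. The Gumbel and Weibull laws for these were derived
in the complex case by Lakshminarayan, Tomsovic, Bohigas and Majumdar
\cite{LTBM}. Jiang \cite{Jia05} found the Gumbel law for the largest entry of a
Haar matrix. Recent work concerns the universality of such laws. Bao, Bucht and
Schnelli \cite{BBS} treat the order statistics of the entries of edge
eigenvectors of generalized Wigner matrices, and Osman \cite{Osm} proves Gumbel
laws for the largest entries of Wigner eigenvectors in the bulk and at the edge.
For quadratic forms of growing rank, we know of no proof of the comparison
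theorem other than the one in \cite{EM}.

\subsection{Previous results on Haar and Gaussian matrices.}

Jiang \cite{Jia05,Jia06} showed that Gram--Schmidt, applied to $o(N/\log N)$
Gaussian vectors, changes all their entries by $o(1)$ after rescaling. As
explained in \cite[Remark 2.3]{EM}, summing his entrywise bounds gives the
comparison theorem up to rank $N^{1/3-\delta}$. Gonz\'alez-Guill\'en,
Palazuelos and Villanueva \cite{GPV} studied the Euclidean error of the same
coupling, which in our notation is $\|P_m(\by_i-\sqrt N\bu_i)\|$. Like us, they
view $\|P_m\bu_i\|$ as the length of the projection of a coordinate vector onto
a random subspace. For $m\ll N$ their error has order $m/\sqrt N$, so combining
it with the Cauchy--Schwarz inequality again stops at rank $N^{1/3}$. We gain by
comparing only the lengths of $P_m\by_i$ and $\sqrt NP_m\bu_i$, which are much
closer than the vectors themselves.

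The identity for these lengths is a form of the classical computation behind
Hotelling's $T^2$ statistic, and we prove it with the random rotation used by
Wijsman \cite{Wij}. What this note adds is the observation that Gram--Schmidt
realizes the identity for all $m$ on one probability space, so that summation
by parts handles an arbitrary quadratic form.

\subsection{Organization and Notation.}

Section \ref{sec:results} states the results and deduces the main theorem from
the exact identity, Proposition \ref{prop:exact}. That identity is proved in
Section \ref{subsec:exact}. Thus Sections \ref{subsec:steps} and
\ref{subsec:exact} contain the whole proof of the main theorem. Sections
\ref{subsec:semidefinite} and \ref{sec:gaussian} are needed only for the
additional results.

We treat the GOE ($\F=\R$, $\beta=1$) and the GUE ($\F=\CC$, $\beta=2$)
together, and ``unitary'' means orthogonal when $\F=\R$. Vectors are in
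boldface, the $\be_i$ are the coordinate vectors, and $\|\cdot\|$ is the
Euclidean or operator norm. We write $a_N\ll b_N$ for $a_N/b_N\to0$. A standard
Gaussian vector in $\F^n$ has $\beta n$ independent real components, each
$\mathcal N(0,1/\beta)$. We write $\mu_n$ for the law of its squared norm, that
is, of $\beta^{-1}\chi^2_{\beta n}$, with $\mu_0$ the point mass at zero.

\section{Results}\label{sec:results}

\subsection{Main result.}

Let $\bu_1,\dots,\bu_N$ be the unit eigenvectors of a GOE or GUE matrix, let
$\by_1,\dots,\by_N$ be independent standard Gaussian vectors in $\F^N$, and let
$A_N\in\F^{N\times N}$ be deterministic and self-adjoint. To cover both
variables in \eqref{eqn:variables}, fix either $f(x)=x$ or $f(x)=|x|$, and set
\[
  M_N^{\bu}=\max_{i\le N}f\big(N\ip{\bu_i,A_N\bu_i}\big),
  \qquad
  M_N^{\by}=\max_{i\le N}f\big(\ip{\by_i,A_N\by_i}\big).
\]

\begin{thm}\label{thm:main}
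Suppose that $\sup_N\|A_N\|<\infty$ and
\begin{equation}\label{eqn:rank}
  \rank(A_N)\ll\sqrt{N/\log N}.
\end{equation}
Let $(c_N)$ and $(d_N)$ be deterministic real sequences with
$\sup_N|c_N|<\infty$. If $c_NM_N^{\by}+d_N$ converges in distribution, then
$c_NM_N^{\bu}+d_N$ converges in distribution to the same limit.
\end{thm}

\begin{rem}
Condition \eqref{eqn:rank} is weaker than $\rank(A_N)=O(N^{1/2-\delta})$. The
two choices of $f$ therefore give the two parts of \cite[Theorem 2.1]{EM}, along
with their complex versions. As in \cite{EM}, the result applies to every
ensemble whose eigenvectors are Haar distributed.
\end{rem}

\subsection{Corollaries of the proof.}

When the eigenvalues of $A_N$ have a common sign, the assumptions on the rank,
the norm and $c_N$ can all be traded for one assumption on $d_N$.

\begin{thm}\label{thm:semidefinite}
Suppose that each $A_N$ is positive or negative semidefinite. Let $(c_N)$ and
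$(d_N)$ be deterministic real sequences with $|d_N|\ll\sqrt{N/\log N}$. If
$c_NM_N^{\by}+d_N$ converges in distribution, then $c_NM_N^{\bu}+d_N$ converges
in distribution to the same limit.
\end{thm}

This yields Theorem \ref{thm:projection}. It also yields the Weibull law of
\cite[Theorem 2.6]{EM}, which has unbounded $c_N$ and needed a separate
comparison argument there.

\begin{cor}\label{cor:weibull}
Let $\beta=1$, and let the nonzero eigenvalues of $A_N$ be fixed numbers
$a_1,\dots,a_k<0$. Put
$\kappa=\frac12\Gamma(1+k/2)^{-2/k}\prod_j|a_j|^{-1/k}$. Then, for every $x<0$,
\[
  \lim_{N\to\infty}
  \P\Big(\kappa N^{1+2/k}\max_{i\le N}\ip{\bu_i,A_N\bu_i}\le x\Big)
  =\exp\big(-|x|^{k/2}\big).
\]
\end{cor}

\begin{rem}
For projections of rank $N^\alpha$, it is suggested in \cite[Remark 2.4]{EM}
that the approximation by independent Gaussians probably ends at $\alpha=1/2$,
and the range of the Gumbel law is left open. Theorem \ref{thm:projection} and
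its proof show that the two maxima have the same Gumbel limit, under the same
centering and scaling, for every $0<\alpha<1$. We do not claim that the powers
of $\log N$ in our hypotheses are optimal.
\end{rem}

\subsection{Main steps in the proof of Theorem \ref{thm:main}.}
\label{subsec:steps}

Up to signs or phases, which do not affect quadratic forms, the eigenvectors of
a GOE or GUE matrix are distributed as the columns of a Haar unitary matrix
\cite[Corollary 2.5.4]{AGZ}. Let $Y$ be the matrix with columns
$\by_1,\dots,\by_N$, and let $U$ be the result of applying Gram--Schmidt
orthonormalization to the \emph{rows} of $Y$, from top to bottom. For a fixed
unitary $O$, this procedure takes $YO$ to $UO$. Since $YO$ has the law of $Y$,
the matrix $U$ is Haar distributed. From now on we take $\bu_1,\dots,\bu_N$ to
be the columns of $U$. Up to transposition, this is the coupling used in
\cite{EM}.

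Recall that $P_m$ is the projection onto the first $m$ coordinates.

\begin{prop}\label{prop:exact}
For all $1\le m,i\le N$, the ratio $Z_{mi}=\|P_m\by_i\|^2/\|P_m\bu_i\|^2$ is
almost surely well defined and has law $\mu_N$.
\end{prop}

We need nothing about the joint law of the $Z_{mi}$. Our only estimate is the
standard chi-squared tail bound \cite[Lemma 1]{LM}: if $Z$ has law $\mu_n$, then
\begin{equation}\label{eqn:tail}
  \P\big(|Z-n|\ge2\sqrt{nt}+2t\big)\le2e^{-t}\qquad\text{for all }t>0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply \eqref{eqn:tail} with $t=3\log N$ to each $Z_{mi}$, and to each
$\|P_m\by_i\|^2$, which has law $\mu_m$. By a union bound, for large $N$ we have
with probability at least $1-4/N$ that
\begin{equation}\label{eqn:good}
  \Big|\frac{N}{Z_{mi}}-1\Big|\le\eta_N:=4\sqrt{\frac{\log N}{N}}
  \quad\text{and}\quad
  \|P_m\by_i\|^2\le2m+9\log N
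  \qquad\text{for all }m,i\le N.
\end{equation}
Here we used $2\sqrt3<4$ and $2\sqrt{mt}\le m+t$.

The law of $Y$ and the law of $U$ are each invariant under left multiplication
by a unitary matrix. Hence the law of $M_N^{\by}$ and the law of $M_N^{\bu}$
each depend on $A_N$ only through its eigenvalues, and we may assume that
\[
  A_N=\diag(a_1,\dots,a_k,0,\dots,0),\qquad
  a_1\ge\dots\ge a_k,\qquad k=\rank(A_N)\ge1.
\]
The $a_m$ may have either sign. Put $a_{k+1}=0$ and $b_m=a_m-a_{m+1}$. Then
\[
  A_N=\sum_{m=1}^kb_mP_m,\qquad
  \sum_{m=1}^k|b_m|=a_1-a_k+|a_k|\le3\|A_N\|,
\]
and the definition of $Z_{mi}$ gives
\begin{equation}\label{eqn:parts}
  N\ip{\bu_i,A_N\bu_i}-\ip{\by_i,A_N\by_i}
  =\sum_{m=1}^kb_m\Big(\frac{N}{Z_{mi}}-1\Big)\|P_m\by_i\|^2 .
\end{equation}
Since $f$ is $1$-Lipschitz, on the event \eqref{eqn:good} we obtain
\[
  |M_N^{\bu}-M_N^{\by}|
  \le\max_{i\le N}\big|N\ip{\bu_i,A_N\bu_i}-\ip{\by_i,A_N\by_i}\big|
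  \le3\|A_N\|\,\eta_N\,(2k+9\log N).
\]
The right-hand side tends to zero by \eqref{eqn:rank}. As $(c_N)$ is bounded,
$c_N(M_N^{\bu}-M_N^{\by})\to0$ in probability, and Slutsky's lemma finishes the
proof.
\end{proof}

\begin{rem}
It matters that the eigenvalues are sorted before the coupling is made. For
$a_m=(-1)^m$, for instance, $\sum|b_m|$ would have order $k$. The coupling
estimate \cite[Proposition 2.11]{EM} allows the $a_m$ in any order. The theorem
does not need that freedom, because it concerns only the two laws.
\end{rem}

\section{Rotating the Rows: Proof of Proposition \ref{prop:exact}}

\subsection{The exact identity.}\label{subsec:exact}

\begin{proof}[Proof of Proposition \ref{prop:exact}]
Let $X$ be the $m\times N$ matrix formed by the first $m$ rows of $Y$. Let
$V\subset\F^N$ be its row space, and $\Pi_V$ the orthogonal projection onto $V$.
The first $m$ rows of $U$ are an orthonormal basis of $V$, so
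\[
  \|P_m\bu_i\|^2=\sum_{j=1}^m|U_{ji}|^2=\|\Pi_V\be_i\|^2,
  \qquad\text{while}\qquad
  \|P_m\by_i\|^2=\|X\be_i\|^2.
\]
Both quantities are now expressed through $X$, whose columns are exchangeable.
We may therefore take $i=1$.

Condition on the first column $\bx$ of $X$, and put $r=\|\bx\|$, which is almost
surely positive. Choose an $m\times m$ unitary matrix $O$, depending only on
$\bx$, with $O\bx=(r,0,\dots,0)^T$. The matrix
\[
  OX=\begin{pmatrix}r&\bg\\ \mathbf 0&H\end{pmatrix}
\]
still has row space $V$, and its last $N-1$ columns are still independent
standard Gaussian vectors. Let $\bw$ be the component of the row
$\bg\in\F^{N-1}$ orthogonal to the $m-1$ rows of $H$. Almost surely these rows
are linearly independent, so, given $\bx$ and $H$, the vector $\bw$ is standard
Gaussian in a space of dimension $(N-1)-(m-1)$. Thus $\|\bw\|^2$ has law
$\mu_{N-m}$ and is independent of $\bx$.

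The space $V$ is the orthogonal sum of the line spanned by $(r,\bw)$ and the row
space of $(\mathbf 0,H)$. The second summand is orthogonal to $\be_1$. Hence
\[
  \|\Pi_V\be_1\|^2=\frac{r^2}{r^2+\|\bw\|^2},
  \qquad\text{that is,}\qquad
  Z_{m1}=r^2+\|\bw\|^2.
\]
This is a sum of independent variables with laws $\mu_m$ and $\mu_{N-m}$, so it
has law $\mu_N$.
\end{proof}

The proof of Theorem \ref{thm:main} is now complete.

\subsection{The semidefinite case.}\label{subsec:semidefinite}

\begin{proof}[Proof of Theorem \ref{thm:semidefinite}]
Diagonalize $A_N$ as before, this time with $|a_1|\ge\dots\ge|a_k|$. The $b_m$
are then all nonnegative or all nonpositive. On the event \eqref{eqn:good},
formula \eqref{eqn:parts} therefore gives
\[
  \big|N\ip{\bu_i,A_N\bu_i}-\ip{\by_i,A_N\by_i}\big|
  \le\eta_N\sum_{m=1}^k|b_m|\,\|P_m\by_i\|^2
  =\eta_N\,|\ip{\by_i,A_N\by_i}|
  \qquad\text{for all }i.
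\]
The numbers $\ip{\by_i,A_N\by_i}$ have a common sign. So once $\eta_N<1$, the
maximum $M_N^{\bu}$ lies between $(1-\eta_N)M_N^{\by}$ and
$(1+\eta_N)M_N^{\by}$, and
\[
  |c_N(M_N^{\bu}-M_N^{\by})|\le\eta_N|c_NM_N^{\by}|
  \le\eta_N|c_NM_N^{\by}+d_N|+\eta_N|d_N|.
\]
The first term on the right tends to zero in probability by tightness, and the
second tends to zero by assumption. We conclude again by Slutsky's lemma.
\end{proof}

\section{Gaussian Computations}\label{sec:gaussian}

In both proofs below, $f(x)=x$ and $Q=\ip{\by_1,A_N\by_1}$. By independence,
$N\P(Q>s_N)\to\lambda$ implies $\P(M_N^{\by}\le s_N)\to e^{-\lambda}$.

\begin{proof}[Proof of Corollary \ref{cor:weibull}]
The probability $\P(Q>-t)$ is the Gaussian measure of the ellipsoid
$\{\mathbf z\in\R^k:\sum_j|a_j|z_j^2<t\}$. As $t\downarrow0$, this is asymptotic
to $(2\pi)^{-k/2}$ times its volume, so
\[
  \P(Q>-t)\sim
  \frac{(2\pi)^{-k/2}(\pi t)^{k/2}}{\Gamma(1+k/2)\prod_j|a_j|^{1/2}}
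  =(\kappa t)^{k/2}.
\]
Taking $t=|x|/(\kappa N^{2/k})$ gives
$\P(\kappa N^{2/k}M_N^{\by}\le x)\to\exp(-|x|^{k/2})$ for $x<0$. Now apply
Theorem \ref{thm:semidefinite} with $c_N=\kappa N^{2/k}$ and $d_N=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:projection}]
We use Cram\'er's theorem \cite[Section XVI.7]{Fel} in the following form. Let
$S_k$ be a sum of $k$ independent copies of a fixed variable with mean zero,
variance one, and a moment generating function that is finite near zero. Then
\[
  \P(S_k>t\sqrt k)\sim\frac{e^{-t^2/2}}{t\sqrt{2\pi}}
  \qquad\text{whenever }1\ll t\ll k^{1/6}.
\]
Here $Q$ has law $\mu_k$, so $\sqrt{\beta/2}\,(Q-k)$ is such a sum. Fix
$x\in\R$, and put
\[
  \ell_N=2\log N-\frac12\log(4\pi\log N),\qquad
  c_N=\sqrt{\frac{\beta\log N}{k}},\qquad
  d_N=-c_Nk-\ell_N,\qquad
  t=\frac{\ell_N+x}{\sqrt{2\log N}}.
\]
Then $t\sim\sqrt{2\log N}\ll k^{1/6}$ and
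$t^2/2=\log N-\frac12\log(4\pi\log N)+x+o(1)$. Therefore
\[
  N\P(c_NQ+d_N>x)=N\P\big(\sqrt{\beta/2}\,(Q-k)>t\sqrt k\big)\to e^{-x},
\]
so $c_NM_N^{\by}+d_N$ converges to the Gumbel law. Finally,
$|d_N|=\sqrt{\beta k\log N}+O(\log N)\ll\sqrt{N/\log N}$ because
$k\ll N/(\log N)^2$, and Theorem \ref{thm:semidefinite} applies.
\end{proof}

\end{document}
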